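# Information Velocity of Cascaded Gaussian Channels with Feedback via Time-Invariant Filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit streaming over a line of additive white-noise channels with local feedback. Domanovitz, Khina, Philosof, and Kochman proved that a stream whose rate $R$ is below the Gaussian capacity $C$ of one link can travel at any velocity below $e^{2(C-R)}-1$. We give a short proof of this theorem, in the same model and for the same general noise. Every node runs the same first-order filter, so that a single equation describes each hop. On the unit circle, this equation yields the power constraint. At one real point it loses its noise term, and the estimation error becomes the tail of a geometrically weighted series. No orthogonality analysis, path counting, or large-deviation estimate is needed. The proof also gives a strictly larger velocity at every rate $0<R<C$.

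## I. Introduction

When data crosses a long chain of relays, the throughput does not tell how soon it arrives. Decoding a long block at every relay attains the capacity of the chain, but pays the block length in delay at every hop. The *information velocity* (IV), a term due to Polyanskiy (see [2]), measures how many hops per time step can be crossed with vanishing error probability.

For a fixed message over binary symmetric channels, positivity of the IV goes back to Rajagopalan and Schulman [3], and sharper bounds were given by Ling and Scarlett [4]. Erasure links were studied by Domanovitz, Philosof, and Khina [5], by Inovan [6], and recently by Chen and Wang [7].

For additive-noise links with local feedback and signal-to-noise ratio (SNR) $P$, Domanovitz, Khina, Philosof, and Kochman [1] showed that a single packet can travel at any velocity below $P$. They report that Inovan and Telatar found this bound independently; see also [6]. The main theorem of [1] concerns an unending stream of packets at rate $R<C=\frac12\log(1+P)$, and states that

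$$
\mathrm V(R)\ \ge\ e^{2(C-R)}-1 . \tag{1}
$$

The only proof of (1) known to us is that of [1]; we refer throughout to its arXiv version. That proof derives a two-dimensional recursion for the mean-squared error (MSE) of time-varying linear estimators, and solves it by counting lattice paths. It then estimates the resulting binomial sums uniformly in the velocity, controls the interference of undecoded bits by a dithering argument, and optimizes over the generation time of the packet.

In this work, we prove (1) without these steps. The tools are Parseval's identity, the triangle inequality, and Chebyshev's inequality. What we obtain is in fact

$$
\mathrm V(R)\ \ge\ \mathrm V^*(R)\triangleq\frac{2R}{\log\dfrac{P}{1+P-e^{2R}}}\ >\ e^{2(C-R)}-1 . \tag{2}
$$

The building blocks are known. Our relay is that of [1] with its time-varying gains replaced by geometric ones, and both descend from the schemes of Elias [8] and of Schalkwijk and Kailath [9]. For a single channel, the view of such schemes as all-pass filtering of the noise, with a zero that the decoder exploits, appears in the work of Elia [10] and Kim [11]. Embedding a bit stream in a Cantor set is an idea of Sahai and Mitter [12]. Our contribution is the observation that the filtering argument passes through an entire cascade, where it replaces the MSE analysis altogether.

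Section II states the problem and Section III outlines the argument. Section IV treats analog inputs, and Section V applies the result to packets and states the main theorem. Section VI gives extensions.

### Notation

Logarithms are natural. We write $\bar x=x/(1+x)$ for $x\ge0$, and $\mathbb D(\cdot\|\cdot)$ for the binary divergence. All signals are zero at negative times.

## II. Problem Statement

The model is that of [1].

### A. Communication Model

*Source.* At each time $\tau T$, $\tau=0,1,\dots$, a packet $W(\tau)$ of $\ell\ge 1$ bits is generated. All bits are i.i.d. and uniform. The rate is $R=(\ell/T)\log2$.

*Channels.* For $r\ge0$, channel $r$ leads from node $r$ to node $r+1$:

$$
Y_r(t)=X_r(t)+Z_r(t),\qquad t\ge0 .
$$

The noise samples are i.i.d., independent of the packets, and have mean zero and variance one. Their distribution is otherwise arbitrary. The inputs must satisfy $\mathbb E[X_r^2(t)]\le P$ for every $r$ and $t$.

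*Nodes.* At time $t$, node $r$ knows the earlier outputs $Y_r(0),\dots,Y_r(t-1)$ through feedback. In addition, node $0$ knows the packets generated so far, and node $r\ge1$ knows $Y_{r-1}(0),\dots,Y_{r-1}(t)$. A *scheme* specifies, for all $r$ and $t$ at once, the inputs and the packet estimates as functions of this knowledge.

### B. Performance Measures

*Error probability.* $P_e(r,\Delta)$ is the supremum, over all bits of the stream, of the probability that node $r$ decodes the bit incorrectly $\Delta$ time steps after its generation.

*Streaming IV.* A velocity $v>0$ is achievable if some scheme has $P_e(r,\lfloor r/v\rfloor)\to0$ as $r\to\infty$. The supremum of the achievable velocities is $\mathrm V(R)$.

## III. Detailed Work Overview

We feed the network with a real sequence $A(t)$ and ask each node to estimate the number

$$
S=\sum_{t\ge0}\lambda^{-t}A(t), \tag{3}
$$

where $\lambda>1$ is a design parameter. The relays are chosen so that every hop preserves this weighted sum *exactly*, up to a known factor, despite the noise. A node therefore misses only the terms that it has not yet received, and these are small because of the power constraint.

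The power constraint can be met when $\lambda<e^C$ (Section IV). The packets can be read from $S$ when $\lambda>e^R$ (Section V). For $R<C$, both conditions can hold together.

## IV. Transmission of an Analog Sequence

In this section, $A(0),A(1),\dots$ are uncorrelated, have mean zero and variance at most one, and are independent of the noise. Node $0$ learns $A(t)$ at time $t$. Fix $1<\lambda<e^C=\sqrt{1+P}$, and set

$$
g=\sqrt{\frac{1+P-\lambda^2}{P}},\qquad a=\frac{\lambda}{1+P}=\lambda(1-\bar P).
$$

Both constants lie in $(0,1)$.

**Scheme 1.**

*Transmission by node $r\ge0$.* With the convention $Y_{-1}=A$, send

$$
X_r(t)=\bar P g\,Y_{r-1}(t)+\lambda\left[X_r(t-1)-\bar P\,Y_r(t-1)\right]. \tag{4}
$$

*Estimation at node $r\ge1$.* Form

$$
\hat S_r(t)=g^{-r}\sum_{s=0}^{t}\lambda^{-s}\,Y_{r-1}(s).
$$

The first term of (4) is amplify-and-forward, and the second is a Schalkwijk–Kailath correction. Adding $Z_r(t)$ to (4) and substituting $X_r(t-1)=Y_r(t-1)-Z_r(t-1)$ gives the equation of one hop:

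$$
Y_r(t)-a\,Y_r(t-1)=\bar P g\,Y_{r-1}(t)+Z_r(t)-\lambda Z_r(t-1). \tag{5}
$$

**Lemma 1.** *In Scheme 1, $\mathbb E[Y_r^2(t)]\le1+P$ and $\mathbb E[X_r^2(t)]\le P$ for all $r,t\ge0$.*

**Lemma 2.** *In Scheme 1, for all $r\ge1$ and $t\ge0$,*

$$
\mathbb E\big[(S-\hat S_r(t))^2\big]\le\frac{1+P}{(\lambda-1)^2}\;g^{-2r}\lambda^{-2t}.
$$

Both lemmas are proved in Appendix A. The first comes from the frequency response of (5). The second comes from summing (5) with weights $\lambda^{-t}$, which cancels the noise.

## V. Packet Streaming

Now let $e^R<\lambda<e^C$. Put $M=2^\ell$ and $b=\lambda^T$. Since $\lambda>e^R$, we have $b>M$, and hence

$$
\delta\triangleq\frac1{M-1}-\frac1{b-1}>0 .
$$

**Scheme 2.**

1. Node $0$ maps $W(\tau)$ bijectively to a symbol $A(\tau T)$, one of $M$ equally spaced points from $-1$ to $1$. At all other times, $A(t)=0$.
2. All nodes run Scheme 1. By (3), $S=\sum_{\tau\ge0}b^{-\tau}A(\tau T)$; we call this the *value* of the packet sequence.
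3. At time $t$, node $r$ decodes to the packet sequence whose value is nearest to $\hat S_r(t)$, taking the smaller value in a tie.

The symbols $A(t)$ are independent, have mean zero, and lie in $[-1,1]$. Thus Lemmas 1 and 2 apply, and the power constraint holds. Step 3 is well defined because the values form a compact set and, by (6) below, distinct sequences have distinct values.

**Lemma 3.** *In Scheme 2, for all $r\ge1$ and $\Delta\ge0$,*

$$
P_e(r,\Delta)\le K\,g^{-2r}\lambda^{-2\Delta},\qquad K\triangleq\frac{1+P}{\delta^2(\lambda-1)^2}.
$$

*Proof.* If two packet sequences first differ at index $k$, their values differ by at least

$$
\frac{2b^{-k}}{M-1}-\sum_{j>k}2b^{-j}=2\delta b^{-k}. \tag{6}
$$

Suppose that $|S-\hat S_r(t)|<\delta b^{-\tau}$. The decoded value is at least as close to $\hat S_r(t)$ as $S$ is, so its distance from $S$ is less than $2\delta b^{-\tau}$. By (6), packets $0,\dots,\tau$ are then all decoded correctly.

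Take $t=\tau T+\Delta$. By Chebyshev's inequality and Lemma 2, the probability of an error in any of these packets is at most

$$
\frac{b^{2\tau}}{\delta^2}\cdot\frac{1+P}{(\lambda-1)^2}\,g^{-2r}\lambda^{-2(\tau T+\Delta)}=K\,g^{-2r}\lambda^{-2\Delta}.
$$

This bound does not depend on $\tau$. ∎

The main theorem follows.

**Theorem 1.** *For every rate $0<R<C$, the streaming IV satisfies*

$$
\mathrm V(R)\ \ge\ \mathrm V^*(R)\ >\ e^{2(C-R)}-1,
$$

*with $\mathrm V^*(R)$ as in (2).*

The proof, in Appendix B, substitutes $\Delta=\lfloor r/v\rfloor$ in Lemma 3 and lets $\lambda$ decrease to $e^R$.

*Remark 1 (size of the gain).* For $P=4$ and one bit per time step, (1) gives velocity $1/4$, whereas $\mathrm V^*=1$. In particular, (1) is not the limit of linear schemes, contrary to the belief expressed in [1]. The larger value is nevertheless latent in that work. The first branch of the MSE exponent in [1, Thm. 4] simplifies to $2R/v-\log\frac{P}{1+P-e^{2R}}$, which vanishes at $v=\mathrm V^*(R)$.

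*Remark 2 (error exponent).* For $0<v<e^{2(C-R)}-1$, we may choose $\lambda^2=(1+P)/(1+v)$. Then $g^2=\bar v/\bar P$ and $\lambda^2=(1-\bar v)/(1-\bar P)$, and Lemma 3 gives

$$
P_e(r,\lfloor r/v\rfloor)\le K\lambda^2\exp\Big\{-\frac r{\bar v}\,\mathbb D(\bar v\|\bar P)\Big\}. \tag{7}
$$

The whole stream thus attains the exponent that [1, Thm. 2] gives for a single packet.

*Remark 3 (single packet).* If only $W(0)$ is sent, set $A(t)=0$ for $t>0$ and decode to the nearest of the $M$ points. The proof of Lemma 3 then works with $\delta=1/(M-1)$ and any $1<\lambda<e^C$. Hence (7) holds for every $0<v<P$, and the single-packet IV is at least $P$. This is (1) at $R=0$.

## VI. Conclusion and Extensions

The streaming theorem of [1] follows from the one-hop equation (5) and the gap (6). Table I lists the resulting velocities, and two extensions follow.

| Setting | Reference | Instantaneous hops | Delayed hops |
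|---|---|---|---|
| Single packet | [1]; Remark 3 | $P$ | $\bar P$ |
| Streaming | [1]; Theorem 1 | $e^{2(C-R)}-1$ | $1-e^{-2(C-R)}$ |
| Streaming, improved | Theorem 1 | $\mathrm V^*(R)$ | $\mathrm V^*(R)/(1+\mathrm V^*(R))$ |

*Table I. Lower bounds on the IV.*

*Delayed hops.* Suppose that a relay may use a received sample only from the next time step on. Let node $r$ run its part of the scheme $r$ steps late. The delay becomes $\lfloor r/v\rfloor+r=\lfloor r/\bar v\rfloor$, so velocity $v$ turns into $\bar v$.

*Sub-Gaussian noise.* Suppose that $\mathbb E[e^{\theta Z_r(t)}]\le e^{\sigma^2\theta^2/2}$ for all real $\theta$, where $\sigma\ge1$. By Hoeffding's lemma, the symbols $A(t)$ of Scheme 2 obey the same bound. The error $S-\hat S_r(t)$ is a fixed linear combination of these independent variables. Applying Lemma 2 to inputs of unit variance shows that the sum of its squared coefficients is at most the right-hand side of that lemma. Using the Chernoff bound in place of Chebyshev's inequality in Lemma 3 therefore gives

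$$
P_e(r,\Delta)\le2\exp\Big\{-\frac{g^{2r}\lambda^{2\Delta}}{2\sigma^2K}\Big\}.
$$

With $\lambda$ chosen as in Appendix B, the streaming error probability decays doubly exponentially at every velocity below $\mathrm V^*(R)$.

We have not proved a converse, and do not know whether $\mathrm V^*(R)$ is optimal, even among linear schemes.

## Appendix A: Proofs for Section IV

*Proof of Lemma 1.* Let $z$ denote a unit delay. Equation (5) reads $Y_r=HY_{r-1}+GZ_r$, where

$$
H(z)=\frac{\bar Pg}{1-az},\qquad G(z)=\frac{1-\lambda z}{1-az}.
$$

These filters are causal and stable, since $0<a<1$. Iterating,

$$
Y_r=H^{r+1}A+\sum_{k=0}^{r}H^kG\,Z_{r-k}. \tag{8}
$$

For $|z|=1$, the relation $(1+P)a=\lambda$ cancels the cross terms in

$$
(1+P)|1-az|^2-|1-\lambda z|^2=P-\bar P\lambda^2=(1+P)(\bar Pg)^2 .
$$

Dividing by $|1-az|^2$ shows that $|G|^2=(1+P)(1-|H|^2)$ on the unit circle.

The samples of $A,Z_0,\dots,Z_r$ are uncorrelated, with mean zero and variance at most one. Hence $\mathbb E[Y_r^2(t)]$ is at most the total energy of the impulse responses in (8). By Parseval's identity, this energy is the average over the unit circle of

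$$
|H|^{2r+2}+|G|^2\sum_{k=0}^r|H|^{2k}=|H|^{2r+2}+(1+P)\big(1-|H|^{2r+2}\big)\le1+P .
$$

Finally, $X_r(t)$ is a function of $A$, of $Z_0,\dots,Z_{r-1}$, and of the samples of $Z_r$ before time $t$. It is therefore independent of $Z_r(t)$, and $\mathbb E[X_r^2(t)]=\mathbb E[Y_r^2(t)]-1\le P$. ∎

*Proof of Lemma 2.* For $r\ge-1$, let $\Sigma_r=\sum_{t\ge0}\lambda^{-t}Y_r(t)$, so that $\Sigma_{-1}=S$. These series, and the corresponding noise series, converge in $L^2$, because $\lambda>1$ and the second moments are bounded (Lemma 1).

Multiply (5) by $\lambda^{-t}$ and sum over $t\ge0$. The two noise sums cancel, leaving

$$
(1-a/\lambda)\,\Sigma_r=\bar Pg\,\Sigma_{r-1}.
$$

Since $1-a/\lambda=\bar P$, we get $\Sigma_r=g\Sigma_{r-1}$, and thus $\Sigma_{r-1}=g^rS$. Consequently,

$$
S-\hat S_r(t)=g^{-r}\sum_{s>t}\lambda^{-s}\,Y_{r-1}(s).
$$

By the triangle inequality and Lemma 1, the $L^2$ norm of the right-hand side is at most $g^{-r}\sqrt{1+P}\,\lambda^{-t}/(\lambda-1)$. ∎

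## Appendix B: Proof of Theorem 1

Since $\lfloor r/v\rfloor\ge r/v-1$, Lemma 3 gives

$$
P_e(r,\lfloor r/v\rfloor)\le K\lambda^2\big(g\lambda^{1/v}\big)^{-2r}.
$$

This tends to zero whenever $v<\log\lambda/\log(1/g)$. As $\lambda$ decreases to $e^R$, this threshold tends to $\mathrm V^*(R)$. Every $0<v<\mathrm V^*(R)$ is therefore achieved by Scheme 2 with a fixed $\lambda\in(e^R,e^C)$.

For the second inequality, let $x=e^{2R}\in(1,1+P)$. The bounds $1-1/u<\log u<u-1$, valid for $u>1$, give

$$
\mathrm V^*(R)=\frac{\log x}{\log\frac{P}{1+P-x}}>\frac{(x-1)/x}{(x-1)/(1+P-x)}=\frac{1+P}{x}-1=e^{2(C-R)}-1 .\qquad∎
$$
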